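\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\N}{N}

\begin{document}

\title{A short proof that $abc$ implies primitive prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gratton, Nguyen, and Tucker proved that almost every term in an orbit of positive canonical height has a primitive prime factor, over function fields of characteristic $0$ and over number fields satisfying the $abc$-conjecture. We give a short, self-contained proof that treats both kinds of field together. It applies the $abc$ inequality once, to three preimages of $0$. We also reprove their theorem on square-free primitive prime factors, replacing Yamanoi's theorem by an elementary argument.
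\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field or a function field, let $\varphi\in K(x)$ have degree $d>1$, and for $\alpha\in K$ write $\alpha_n=\varphi^n(\alpha)$. A prime $\fp$ of $K$ is a {\bf primitive prime factor} of $\alpha_n$ if $v_\fp(\alpha_n)>0$ while $v_\fp(\alpha_m)\le 0$ for $1\le m<n$. The study of such primes goes back to Bang and Zsigmondy \cite{Z}. In dynamics they were first found under special assumptions, for instance that $0$ is preperiodic \cite{IS} or critical \cite{Krieger}. The general theorem is due to Gratton, Nguyen, and Tucker \cite{GNT}.

As in \cite{GNT}, an {\bf $abc$-field} is either a function field of one variable in characteristic $0$ or a number field for which the $abc$-conjecture is true. Nothing is assumed about extensions of that number field. We write $\Orb_\varphi(\alpha)=\{\alpha_n : n\ge1\}$, and $h_\varphi$ for the canonical height. The point $0$ is {\bf exceptional} if its backward orbit $\bigcup_{n\ge0}\varphi^{-n}(0)\subset\bP^1(\Kbar)$ is finite.

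\begin{theorem}\label{main1}
Let $K$ be an $abc$-field and let $\varphi\in K(x)$ be a map of degree $d>1$ for which $0$ is not exceptional. If $\alpha\in K$ satisfies $h_\varphi(\alpha)>0$ and $0\notin\Orb_\varphi(\alpha)$, then $\alpha_n$ has a primitive prime factor for every sufficiently large $n$.
\end{theorem}

This is \cite[Theorem 1.1]{GNT}, with a necessary correction. The August 2012 version assumes only $\varphi\ne cx^{\pm d}$, and its proof infers from this that $0$ is not exceptional. The inference fails for $x^2/(x^2+1)$, and so does the conclusion: the orbit of $1$ is $1/2,\ 1/5,\ 1/26,\dots$. In fact the conclusion fails whenever $0$ is exceptional (Remark~\ref{sharp}). Thus Theorem~\ref{main1} covers every case in which the printed statement is true.

The map $\varphi$ is {\bf dynamically ramified} if only finitely many points occur as simple zeros of its iterates. The same method gives \cite[Theorem 1.2]{GNT}.

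\begin{theorem}\label{main2}
In the setting of Theorem~\ref{main1}, assume also that $\varphi$ is not dynamically ramified. Then for every sufficiently large $n$, some primitive prime factor $\fp$ of $\alpha_n$ has $v_\fp(\alpha_n)=1$.
\end{theorem}

If $K$ is a number field, or if $\varphi$ is not isotrivial, then $h_\varphi(\alpha)>0$ just says that $\alpha$ has infinite orbit \cite{CS,Baker}. So the corollaries in \cite{GNT} for wandering points follow as well.

The proof in \cite{GNT} has three parts:
\begin{itemize}
\item a ``Roth-$abc$'' inequality for binary forms over number fields, following Elkies \cite{Elkies} and Granville \cite{Gr98};
\item its analog over function fields, obtained by applying Yamanoi's theorem \cite{Yam} to superelliptic curves;
\item a bound for the non-primitive primes, obtained by sorting them according to two auxiliary parameters.
\end{itemize}
Later work supplies two shortcuts, and we use both ideas. Ghioca, Nguyen, and Tucker \cite[\S4.2]{Portraits} saw that over function fields one can apply Mason's theorem to three roots of a polynomial. They kept the original treatment of the non-primitive primes. Granville \cite[Theorem 4]{Gr18} and Looper \cite[\S4]{Looper} bounded those primes, for certain polynomial maps, by noting that one of $m$ and $n-m$ is at most $n/2$.

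Our strategy is to express everything through one quantity $r_B(z)$, the total weight of the primes at which $z$ meets a finite set $B$. We take for $B$ a set of at least three points that first reach $0$ after $i$ steps. The $abc$ inequality gives $r_B(\alpha_{n-i})\gg d^n$, by a single computation valid for both kinds of field. Halving the index shows that non-primitive primes contribute $O(d^{n/2})$, for every rational map and whether or not $0$ is periodic. That is the whole proof. It needs no binary forms, class groups, auxiliary curves, or genus estimates. For Theorem~\ref{main1} we claim only this economy, since the individual ideas have the precedents just named. Belyi's lemma is still needed, and we prove it, but only because $abc$ is not assumed for extensions of $K$ (Remark~\ref{weak}).

For Theorem~\ref{main2} three points are not enough. The proofs we know of this result and its relatives over function fields \cite{GNT,BT,Doubly} all rest on Yamanoi's theorem. We replace that theorem by Proposition~\ref{jets}, which uses only linear algebra and a residue. We have not seen this proposition proved in this way elsewhere.

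A proof of the $abc$-conjecture has recently been announced \cite{OAI}. We have not examined it, and nothing here depends on it.

Section~\ref{prelim} fixes notation, Section~\ref{roth} contains the $abc$ estimate, and Section~\ref{main} proves Theorem~\ref{main1}. Section~\ref{squarefree} is needed only for Theorem~\ref{main2}.

\section{Preliminaries}\label{prelim}

We use the following notation.
\begin{itemize}
\item $\fp$ is a finite prime of $K$, with residue field $k_\fp$, and $v_\fp(\infty)=-\infty$.
\item The {\bf weight} $\N_\fp$ is $(\log\#k_\fp)/[K:\bQ]$ for a number field, and $[k_\fp:k]$ for a function field with constant field $k$.
\item $h$ is the Weil height on $\bP^1(K)$, with $h(\infty)=0$.
\item Implied constants may depend on all fixed data, but never on the point $z$ or on the index of an iterate.
\end{itemize}
We need three standard properties of heights \cite{CS}, \cite[Chapter 3]{Sil}:
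\begin{align}
\sum_{v_\fp(z)>0}v_\fp(z)\N_\fp&\le h(z)=h(1/z) &&(z\in K^*),\label{h1}\\
h(g(z))&=(\deg g)\,h(z)+O(1) &&(g\in K(x)\text{ fixed}),\label{h2}\\
h(\varphi^n(z))&=d^n h_\varphi(z)+O(1) &&(n\ge0).\label{h3}
\end{align}
Over a function field, \eqref{h1} is an equality.

A function field $K$ may be replaced by any finite extension of $\overline kK$. Indeed, heights change by a positive factor, and a prime $\fq$ of the larger field lies over a prime $\fp$ of $K$ with $v_\fq=ev_\fp$ on $K$ for some integer $e\ge1$. Hence the hypotheses of both theorems go up and their conclusions come down. In particular, we take $k$ algebraically closed, so that $\N_\fp=1$.

Fix an extension of each $v_\fp$ to $\Kbar$. For $a,b\in\bP^1(\Kbar)$, write $a\equiv b\pmod\fp$ if $a$ and $b$ have the same reduction. We use two basic facts \cite[Chapter 2]{Sil}.
\begin{itemize}
\item[(R1)] Two distinct points are congruent modulo only finitely many $\fp$.
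\item[(R2)] A nonconstant $g\in K(x)$ has good reduction at all but finitely many $\fp$. At such a prime, $a\equiv b$ implies $g(a)\equiv g(b)$, and $g(a)\equiv c$ implies that $a$ is congruent to a point of $g^{-1}(c)$.
\end{itemize}
The last assertion holds because the equation of the fiber $g^{-1}(c)$ factors into linear terms, which can be reduced one at a time.

For a finite Galois-stable set $T\subset\bP^1(\Kbar)$ and $z\in\bP^1(K)\setminus T$, put
\[
r_T(z)=\sum_{\fp\,:\ z\equiv\tau\ (\mathrm{mod}\ \fp)\text{ for some }\tau\in T}\N_\fp .
\]
We say that $r_T(z)$ {\bf counts} the primes in this sum.

\begin{lemma}\label{upper}
We have $r_T(z)\le |T|\,h(z)+O(1)$.
\end{lemma}

\begin{proof}
By (R1) we may assume $z\ne\infty$. Let $F=\prod_{\tau\in T\setminus\{\infty\}}(x-\tau)\in K[x]$, and discard the finitely many primes at which a root of $F$ is not integral. Any other prime is counted exactly when $v_\fp(F(z))>0$, or when $\infty\in T$ and $v_\fp(z)<0$. Now apply \eqref{h1} and \eqref{h2}.
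\end{proof}

\section{Roth-$abc$ for both kinds of field}\label{roth}

Over an $abc$-field, for every $\epsilon>0$ we have
\begin{equation}\label{abc}
(1-\epsilon)\,h(u)\le r_{\{0,1,\infty\}}(u)+O_\epsilon(1)\qquad(u\in K\setminus\{0,1\}).
\end{equation}
For a number field this is the $abc$-conjecture applied to $u+(1-u)=1$. For a function field of genus $g_K$ it follows from the Mason--Stothers theorem \cite{Mason}, which says that $h(u)\le r_{\{0,1,\infty\}}(u)+2g_K-2$ for nonconstant $u$.

The next lemma and its proof are Belyi's \cite{Belyi}.

\begin{lemma}\label{belyi}
For every finite set $B\subset\overline\bQ$ there is a $g\in\bQ(x)$, of some degree $D\ge1$, such that $g^{-1}(\{0,1,\infty\})$ contains $B$ and has exactly $D+2$ points.
\end{lemma}

\begin{proof}
We first show that for each nonzero $P\in\bQ[x]$, some nonconstant $f\in\bQ[x]$ takes rational values at all roots of $Pf'$. If $\deg P\le1$, take $f=x$. Otherwise let $P_1=\prod(x-P(c))\in\bQ[x]$, where $c$ runs over the roots of $P'$ with multiplicity. Since $\deg P_1<\deg P$, by induction some $f_1$ works for $P_1$. By the chain rule, $f=f_1\circ P$ works for $P$.

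Apply this to a $P$ vanishing on $B$. Let $b_1,\dots,b_s$, with $s\ge2$, be distinct rational numbers that include $f(B)$ and the finite critical values of $f$. Choose an integer $M\ge1$ such that the partial fraction expansion
\[
\frac{M}{\prod_j(x-b_j)}=\sum_j\frac{e_j}{x-b_j}
\]
has integer coefficients. The $e_j$ are nonzero and sum to $0$. So $u=\prod_j(x-b_j)^{e_j}$ sends each $b_j$ to $0$ or $\infty$, and sends $\infty$ to $1$. It has no critical points besides these, because $u'/u$ is the function displayed. Thus $g=u\circ f$ maps $B$ into $\{0,\infty\}$ and is branched only over $0,1,\infty$. By Riemann--Hurwitz, these three fibers contain $3D-(2D-2)$ points.
\end{proof}

\begin{proposition}\label{lower}
Let $K$ be an $abc$-field and let $B\subset\Kbar$ be finite and Galois-stable. If $K$ is a function field, assume that $B$ consists of three elements of $K$. Then for every $\epsilon>0$,
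\[
r_B(z)\ge(|B|-2-\epsilon)\,h(z)-O(1)\qquad(z\in\bP^1(K)\setminus B).
\]
\end{proposition}

\begin{proof}
There is a $g\in K(x)$ of degree $D\ge1$ such that $T=g^{-1}(\{0,1,\infty\})$ contains $B$ and has $D+2$ points. For a number field use Lemma~\ref{belyi}, and for a function field use a M\"obius transformation. We may ignore the finitely many $z\in T$. Applying in turn \eqref{h2} and \eqref{abc} with $\epsilon/D$, then (R2), then Lemma~\ref{upper} for $T\setminus B$, we get
\begin{align*}
(D-\epsilon)\,h(z)&\le r_{\{0,1,\infty\}}(g(z))+O(1)\le r_T(z)+O(1)\\
&\le r_B(z)+(D+2-|B|)\,h(z)+O(1).\qedhere
\end{align*}
\end{proof}

\section{Proof of the main theorem}\label{main}

Call a finite Galois-stable set $B\subset\Kbar$ a {\bf target of level $i\ge1$} if every $\beta\in B$ satisfies
\[
\varphi^i(\beta)=0,\qquad \varphi^j(\beta)\ne0\ \ (0\le j<i),\qquad \varphi^\ell(0)\ne\beta\ \ (\ell\ge0).
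\]

\begin{lemma}\label{targets}
If $0$ is not exceptional, then there are arbitrarily large targets.
\end{lemma}

\begin{proof}
Let $B_i$ be the set of points of $\bP^1(\Kbar)$ that first reach $0$ after $i$ steps. These sets are finite, Galois-stable, and pairwise disjoint. Their union is infinite and $\varphi(B_{i+1})\subset B_i$, so none is empty.

Let $E$ be the finite set consisting of $\infty$, $\varphi(0)$, the critical values of $\varphi$, and the cycle of $0$ if $0$ is periodic. By disjointness, $B_i$ misses $E$ for all large $i$. For such $i$, each point of $B_i$ has $d$ distinct preimages. They are nonzero and so lie in $B_{i+1}$; hence $|B_i|\to\infty$. Also $B_i$ is a target for such $i$, since $\varphi^\ell(0)\in B_i$ would make $0$ periodic and put $\varphi^\ell(0)$ in $E$.
\end{proof}

\begin{proposition}\label{old}
Let $B$ be a target of level $i$, and suppose $0\notin\Orb_\varphi(\alpha)$. For $n>i$, the primes that are counted by $r_B(\alpha_{n-i})$ but are not primitive prime factors of $\alpha_n$ have total weight $O(d^{n/2})$.
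\end{proposition}

\begin{proof}
Note that $\alpha_{n-i}\notin B$, since $\alpha_n\ne0$. Discard the primes of bad reduction for $\varphi$, and those at which $\varphi^j(\beta)\equiv0$ for some $\beta\in B$ and $0\le j<i$. These form a finite set independent of $n$.

Let $\fp$ be one of the remaining primes in question, say $\alpha_{n-i}\equiv\beta\in B$. Then $\alpha_n\equiv0$. As $\fp$ is not primitive, $\alpha_m\equiv0$ for some $1\le m<n$. If $m\ge n-i$, then $\varphi^{m-n+i}(\beta)\equiv0$, which we have excluded. So $\ell=n-i-m$ is positive, and
\[
\varphi^\ell(0)\equiv\varphi^\ell(\alpha_m)=\alpha_{n-i}\equiv\beta .
\]
Thus $\fp$ is counted both by $r_{\{0\}}(\alpha_m)$ and by $r_B(\varphi^\ell(0))$, and one of $m,\ell$ is less than $n/2$. By Lemma~\ref{upper} and \eqref{h3}, the total weight of such primes is at most
\[
\sum_{1\le j<n/2}\Bigl(r_{\{0\}}(\alpha_j)+r_B(\varphi^j(0))\Bigr)=\sum_{1\le j<n/2}O(d^j)=O(d^{n/2}).\qedhere
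\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Choose a target $B$ with $|B|\ge3$, and let $i$ be its level. If $K$ is a function field, enlarge $K$ to contain $B$ and keep only three points of $B$. Proposition~\ref{lower} with $\epsilon=1/2$, together with \eqref{h3}, gives
\[
r_B(\alpha_{n-i})\ge\tfrac12\,d^{\,n-i}h_\varphi(\alpha)-O(1).
\]
By Proposition~\ref{old}, all but $O(d^{n/2})$ of this weight comes from primitive prime factors of $\alpha_n$. Since $h_\varphi(\alpha)>0$, such factors exist for all large $n$.
\end{proof}

\begin{remark}\label{sharp}
Suppose that the backward orbit $E$ of $0$ is finite. From $\varphi^{-1}(E)\subset E$ we get $\varphi^{-1}(E)=E$ by counting. So $E$ consists of preperiodic points, and $h_\varphi(\alpha)>0$ implies $\alpha\notin E$. At a prime of good reduction, $\alpha_n\equiv0$ forces $\alpha$ to be congruent to a point of $E$, by (R2). By (R1), only finitely many primes divide any $\alpha_n$. Hence only finitely many terms have a primitive prime factor.
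\end{remark}

\begin{remark}\label{weak}
If one grants $abc$ for the number field $L$ generated over $K$ by three points of a target, then the function field argument applies verbatim and Lemma~\ref{belyi} can be deleted. Over $L$ one does not even need the full conjecture. A bound $h(u)\ll 1+r_{\{0,1,\infty\}}(u)^\theta$ with $0<\theta<2$ gives $r_B(\alpha_{n-i})\gg d^{n/\theta}$ for large $n$, which still outgrows $d^{n/2}$.
\end{remark}

\section{An application to square-free prime factors}\label{squarefree}

For Theorem~\ref{main2} we need $r_B(z)$ to exceed $\frac12|B|\,h(z)$ by a positive multiple of $h(z)$. Over number fields, Proposition~\ref{lower} provides this. Over function fields, Yamanoi's theorem gives the sharp coefficient $|B|-2-\epsilon$, but the weaker bound below is enough. The use of an auxiliary differential polynomial goes back to Kolchin \cite{Kolchin} and Osgood \cite{Osgood}. The separate treatment of points that solve the differential equation is in the spirit of Vojta \cite{Vojta}.

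\begin{proposition}\label{jets}
Let $K$ be a function field and let $B\subset K$ have $q$ elements. Then
\[
r_B(z)\ge(q-3\sqrt q\,)\,h(z)-O(1)\qquad(z\in K\setminus B).
\]
\end{proposition}

\begin{proof}
Fix a nonconstant $t\in K$ and write $u'=du/dt$. We have $v_\fp(u')\ge v_\fp(u)-1-v_\fp(dt)$, and $du$ has poles only where $u$ does. Hence $h(u')\le2h(u)+O(1)$.

Put $w=\lfloor\sqrt q\rfloor$. Since $(w+1)^2>q$, there is a nonzero $W\in K[X,Y]$, of degree at most $w$ in each variable, with $W(\beta,\beta')=0$ for all $\beta\in B$. Ignore the finitely many $z$ for which $W(z,Y)$ is the zero polynomial. For any other $z$ there is a least $s\in\{0,\dots,w\}$ such that $U=\partial_Y^sW$ satisfies $U(z,z')\ne0$. We may treat each value of $s$ separately, so $U$ is fixed and
\begin{equation}\label{hU}
h(U(z,z'))\le w\,h(z)+w\,h(z')+O(1)\le3w\,h(z)+O(1).
\end{equation}

Below, $c_\fp$ denotes a nonnegative integer that is independent of $z$ and is zero for all but finitely many $\fp$. It may increase from line to line. Write $v_\fp^+=\max(v_\fp,0)$. We claim that for all $\beta\in B$ and all $\fp$,
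\begin{equation}\label{claim}
v_\fp(z-\beta)\le1+v_\fp^+(U(z,z'))+c_\fp .
\end{equation}
Put $y=z-\beta$ and $e=v_\fp(y)$. We may assume $e\ge2+|v_\fp(dt)|$. Then both $y$ and $y'$ have valuation at least $e-1-|v_\fp(dt)|>0$. For any fixed $G\in K[X,Y]$, Taylor expansion at $(\beta,\beta')$ gives
\begin{equation}\label{taylor}
v_\fp\bigl(G(z,z')-G(\beta,\beta')\bigr)\ge e-1-c_\fp .
\end{equation}
If $U(\beta,\beta')=0$, then \eqref{taylor} with $G=U$ proves \eqref{claim}.

Suppose instead that $b=U(\beta,\beta')\ne0$. Then $s\ge1$, and $V=\partial_Y^{s-1}W$ satisfies $V(z,z')=0$. We show that $e\le1+c_\fp$. If $V(\beta,\beta')\ne0$, this follows from \eqref{taylor} with $G=V$. If $V(\beta,\beta')=0$, put $a=\partial_XV(\beta,\beta')$ and expand:
\[
0=V(z,z')=ay+by'+(\text{terms of degree at least $2$ in }y,y').
\]
Multiplying by $dt/(by)$, we find
\[
v_\fp\Bigl(\frac{dy}{y}+\frac ab\,dt\Bigr)\ge2(e-1)-e-c_\fp=e-2-c_\fp .
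\]
So either $e\le1+c_\fp$, or this differential is regular at $\fp$. In the second case, taking residues gives $e=-\Res_\fp\bigl((a/b)\,dt\bigr)$. The right side is independent of $z$ and vanishes for almost all $\fp$. As the characteristic is $0$, we again get $e\le1+c_\fp$. This proves \eqref{claim}.

For each $\fp$, all but at most one of the numbers $v_\fp(z-\beta)$ are bounded by $c_\fp$, because $\min(v_\fp(z-\beta),v_\fp(z-\gamma))\le v_\fp(\beta-\gamma)$. None of them is positive unless $r_B(z)$ counts $\fp$. Summing \eqref{claim} over the counted primes, and using equality in \eqref{h1}, we obtain
\[
\sum_{\beta\in B}h(z-\beta)=\sum_\fp\sum_{\beta\in B}v_\fp^+(z-\beta)\le r_B(z)+h(U(z,z'))+O(1).
\]
The left side is $q\,h(z)+O(1)$, so \eqref{hU} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
In the proof of Lemma~\ref{targets}, let $B_i^*\subset B_i$ consist of the simple zeros of $\varphi^i$. By the chain rule, a simple zero of any iterate lies in some $B_i^*$, and $\varphi(B_{i+1}^*)\subset B_i^*$. So the union of the $B_i^*$ is infinite and none of them is empty. Once $B_i$ misses $E$, all $d$ preimages of a point of $B_i^*$ lie in $B_{i+1}^*$. We may therefore choose a target $B=B_i^*$ with $q=|B|\ge37$. If $K$ is a function field, enlarge it to contain $B$.

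Let $F=\prod_{\beta\in B}(x-\beta)$ and $z=\alpha_{n-i}$, with $n$ large enough that $z\ne\infty$. Proposition~\ref{lower} with $\epsilon=1$, or Proposition~\ref{jets}, gives $r_B(z)\ge(q-3\sqrt q\,)h(z)-O(1)$. Outside a fixed finite set, the primes counted by $r_B(z)$ are those with $v_\fp(F(z))>0$. So by \eqref{h1} and \eqref{h2},
\begin{align*}
\sum_{v_\fp(F(z))=1}\N_\fp&\ge\sum_{v_\fp(F(z))>0}\bigl(2-v_\fp(F(z))\bigr)\N_\fp\\
&\ge2r_B(z)-q\,h(z)-O(1)\ge(q-6\sqrt q\,)\,h(z)-O(1).
\end{align*}
Since $q>36$, the right side is $\gg d^n$ for large $n$.

Write $\varphi^i=FR$, where $R\in K(x)$ has no zero or pole in $B$. Outside a fixed finite set of primes, $z\equiv\beta\in B$ implies $R(z)\equiv R(\beta)\not\equiv0,\infty$, and therefore $v_\fp(\alpha_n)=v_\fp(F(z))$. Hence the primes that are counted by $r_B(z)$ and have $v_\fp(\alpha_n)=1$ have total weight $\gg d^n$. By Proposition~\ref{old}, for large $n$ one of them is primitive.
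\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker} M.~Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem{Belyi} G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276; \emph{A new proof of the three-point theorem}, Sb. Math. \textbf{193} (2002), 329--332.

\bibitem{BT} A.~Bridy and T.~J. Tucker, \emph{$ABC$ implies a Zsigmondy principle for ramification}, arXiv:1605.04376.

\bibitem{CS} G.~S. Call and J.~H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{Elkies} N.~D. Elkies, \emph{$ABC$ implies Mordell}, Internat. Math. Res. Notices (1991), no.~7, 99--109.

\bibitem{Portraits} D.~Ghioca, K.~Nguyen, and T.~J. Tucker, \emph{Portraits of preperiodic points for rational maps}, arXiv:1407.1573.

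\bibitem{Doubly} D.~Ghioca, K.~Nguyen, and T.~J. Tucker, \emph{Squarefree doubly primitive divisors in dynamical sequences}, arXiv:1608.01361.

\bibitem{Gr98} A.~Granville, \emph{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices (1998), no.~19, 991--1009.

\bibitem{Gr18} A.~Granville, \emph{Using dynamical systems to construct infinitely many primes}, arXiv:1708.06953.

\bibitem{GNT} C.~Gratton, K.~Nguyen, and T.~J. Tucker, \emph{$ABC$ implies primitive prime divisors in arithmetic dynamics}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1194--1208. Our references are to the August 2012 version, arXiv:1208.2989.

\bibitem{IS} P.~Ingram and J.~H. Silverman, \emph{Primitive divisors in arithmetic dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 289--302.

\bibitem{Kolchin} E.~R. Kolchin, \emph{Rational approximation to solutions of algebraic differential equations}, Proc. Amer. Math. Soc. \textbf{10} (1959), 238--244.

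\bibitem{Krieger} H.~Krieger, \emph{Primitive prime divisors in the critical orbit of $z^d+c$}, Int. Math. Res. Not. (2013), no.~23, 5498--5525.

\bibitem{Looper} N.~R. Looper, \emph{The $abc$-conjecture implies uniform bounds on dynamical Zsigmondy sets}, arXiv:1711.01507.

\bibitem{Mason} R.~C. Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge Univ. Press, 1984.

\bibitem{OAI} OpenAI, \emph{The $abc$ conjecture}, preprint of 11 December 2026, as cited in arXiv:2612.26442.

\bibitem{Osgood} C.~F. Osgood, \emph{An effective lower bound on the ``Diophantine approximation'' of algebraic functions by rational functions}, Mathematika \textbf{20} (1973), 4--15.

\bibitem{Sil} J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Grad. Texts in Math. 241, Springer, 2007.

\bibitem{Vojta} P.~Vojta, \emph{On algebraic points on curves}, Compositio Math. \textbf{78} (1991), 29--36.

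\bibitem{Yam} K.~Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\bibitem{Z} K.~Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
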